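\documentclass[11pt, a4paper]{article}
\usepackage[a4paper, margin=2.2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Php}{\Pi_{hp}}
\newcommand{\Pst}{\Pi_{*}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bfseries Optimal Reduced-Order Models for Gravitational-Wave Chirps:}\\[4pt]
{\large\bfseries From $hp$ Partitioning to a Sharp Storage--Cost Trade-off}

\vspace{10pt}
\noindent\fbox{\parbox{\dimexpr\textwidth-2\fboxsep-2\fboxrule\relax}{\small
\textbf{Abstract:} Partitioning the parameter space into cells with small local bases has been proposed as a remedy for the slow Kolmogorov $n$-width decay of long gravitational-wave signals. We determine the price of this remedy, improve on it by a power of the accumulated phase, and prove the improvement optimal. Consider a nondegenerate analytic family of chirps whose $d$ parameters produce dephasings $\omega_1\ge\dots\ge\omega_d$, and allow $p\le\omega_1$ basis functions per evaluation. The best $hp$ model stores, up to constants, $p\prod_k\max(1,\omega_k/p)$ functions. A banded interpolant, which uses a different parameter partition in each frequency band, stores only $p\prod_k\max(1,\omega_k/p^{k})$ at any fixed accuracy. It converges exponentially in the number of nodes per band and has a logarithmic Lebesgue constant. A lower bound from Fourier restriction theory shows that no dictionary with bounded expansion coefficients does better by more than a constant factor. For equal dephasings $\omega$ and $p=\omega^{1/3}$, storage falls from $\omega^{(2d+1)/3}$ to $\omega^{4/3}$ for every $d\ge2$. The quadrature weights can be generated during sampling in nearly linear time. All results are analytical.

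\vspace{4pt}
\textbf{Keywords:} reduced-order modeling; gravitational waves; $hp$-greedy algorithms; reduced-order quadratures; nonlinear widths; oscillatory integrals}}

\section{Introduction: The Price of Localization in Reduced-Order Modeling}

Bayesian inference for a compact binary correlates the same data with millions of waveforms. Reduced bases and Reduced-Order Quadratures (ROQ) turn each correlation into a short sum over precomputed weights \cite{Field2011,Canizares2015}. Two numbers govern the cost: the number $p$ of terms in that sum, and the total number $N$ of stored basis functions, each of which carries one weight. For a global basis $p=N$, and both grow with the phase accumulated across the prior.

Local bases reduce $p$ at the expense of $N$. This is the principle of $hp$-greedy refinement \cite{Eftang2010,Cerino2022} and of focused ROQ \cite{Morisaki2020}. A recent Perspective by Tiglio \cite{Tiglio2026} argues that $hp$ partitioning overcomes the barrier created by phase accumulation. It gives a local rate $\exp(-c\,p^{1/d})$ in $d$ parameters and reports small Lebesgue constants in a one-parameter experiment, but it does not bound the number of cells. The general theory of libraries \cite{Temlyakov1998,Bonito2021} and dictionaries \cite{Balabanov2021} supplies the right notions of width, with upper bounds aimed mainly at parametric partial differential equations.

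Other accelerations exploit the chirp structure directly. Heterodyning needs very few nodes, but only near a reference waveform \cite{Cornish2010,Zackay2018}. Wavelet and short-Fourier-transform likelihoods hold over a wide prior \cite{Cornish2020,Tenorio2025}, and the wavelet cost scales as the square root of the number of samples. Search pipelines use coarse banks on separate bands \cite{Adams2016}, chains of chirplets \cite{Candes2008}, and nested reference templates \cite{Kacanja2026}. The closest algorithmic precedent for our construction is the polynomial fast folding algorithm of Kumar and Zackay \cite{Kumar2026}. It merges short segments for polynomial phase models at a prescribed phase tolerance, and truncating its hierarchy trades time for memory. We know of no result that identifies the best possible relation between $p$ and $N$ for multi-parameter chirps.

This paper finds that relation. There are three main results.
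\begin{enumerate}
\item \textbf{The Exact Price of $hp$ Partitioning:} We determine the least number of cells up to constants, and improve the local rate to $\exp(-c\,p)$. The number of cells is exponential in $d$ for every choice of cells and bases.
\item \textbf{A Smaller Model:} Partitioning the parameters separately in each frequency band replaces the factor $\omega_k/p$ paid for the $k$th parameter by $\omega_k/p^k$. This holds for arbitrary analytic phases, with a uniform, exponentially small error.
\item \textbf{Optimality:} No stable dictionary of any kind improves on this count. In particular, square-root cost is optimal at linear storage, and we obtain every smaller power at the least possible storage.
\end{enumerate}

\section{Chirp Manifolds, Local Bases, and the Storage--Cost Trade-off}
\label{sec:setting}

\subsection{The Detector Hilbert Space and the Chirp Family}

We map the frequency band analytically onto $x\in[0,1]$ and work in the complex Hilbert space $\cH$ with inner product
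\begin{equation}
\langle g_1,g_2\rangle=\int_0^1 g_1(x)\,\overline{g_2(x)}\,w(x)\,\dd x,\qquad 0<w\le w_* .
\end{equation}
The weight $w$ contains the inverse noise spectrum and need only be measurable. The waveforms are
\begin{equation}
h_\lambda(x)=A(x;\lambda)\,\ee^{\ii\omega\Psi(x;\lambda)},\qquad
\lambda\in\cP=\prod_{k=1}^d\Bigl[-\frac{\omega_k}{\omega},\frac{\omega_k}{\omega}\Bigr],\qquad
\omega\ge\omega_1\ge\dots\ge\omega_d\ge1 .
\label{eq:family}
\end{equation}
Thus $\omega$ sets the scale of the total phase, and $\omega_k$ that of the dephasing produced by the $k$th parameter across the prior. We make two assumptions.
\begin{enumerate}
\item[(H1)] \textbf{Analyticity:} The complex amplitude $A$ and the real phase $\Psi$ are real-analytic near $[0,1]\times[-1,1]^d$, and $\|h_\lambda\|=1$.
\item[(H2)] \textbf{Nondegeneracy:} The functions $1,\partial_{\lambda_1}\Psi(\cdot\,;0),\dots,\partial_{\lambda_d}\Psi(\cdot\,;0)$ are linearly independent.
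\end{enumerate}
Assumption (H2) says that the Fisher matrix of the phase, with the constant phase projected out, is nonsingular at the center of the prior. It is used only in the lower bounds. A post-Newtonian phase is a combination $\sum_j a_j(\lambda)f^{\alpha_j}(\ln f)^{\beta_j}$ of distinct nonconstant terms, and satisfies (H2) whenever $\lambda\mapsto(a_j)$ has rank $d$ at the center. The coalescence time counts as one of the parameters.

Throughout, $c$ and $C$ denote positive constants that depend only on $A$, $\Psi$, $w$ and $d$. They are independent of $\omega$, the $\omega_k$, the tolerance, and the size of the model.

\subsection{Libraries, Dictionaries, and Stability}

An \emph{$hp$ model} of order $p$ and accuracy $\epsilon$ consists of subspaces $V_1,\dots,V_K\subset\cH$ of dimension at most $p$ such that every $h_\lambda$ lies within $\epsilon$ of one of them. Its storage is $\sum_\nu\dim V_\nu$. No restriction is placed on the shape of the cells or on how the bases are found.

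A \emph{dictionary model} consists of unit vectors $g_1,\dots,g_N\in\cH$ such that, for each $\lambda\in\cP$, there are an index set $S$ and coefficients $c_j$ with
\begin{equation}
\Bigl\|h_\lambda-\sum_{j\in S}c_jg_j\Bigr\|\le\epsilon,\qquad |S|\le p,\qquad \sum_{j\in S}|c_j|^2\le B^2 .
\label{eq:dictionary}
\end{equation}
We write $N_B(p,\epsilon)$ for the least possible $N$. The constant $B\ge1$ is the factor by which independent errors in the stored weights can be amplified. Every $hp$ model is a dictionary model with $B=1$, because its local bases can be orthonormalized. Sparse expansions in an orthonormal wavelet basis also have $B=1$.

\subsection{Main Results}

The two classes of models are governed by the products
\begin{equation}
\Php(p)=\prod_{k=1}^d\max\Bigl(1,\frac{\omega_k}{p}\Bigr),\qquad
\Pst(p)=\prod_{k=1}^d\max\Bigl(1,\frac{\omega_k}{p^{k}}\Bigr).
\end{equation}

\begin{theorem}[Price of $hp$ partitioning]\label{thm:hp}
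Assume {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item[(i)] For $p\ge C$ there is an $hp$ model of order $p$ and accuracy $C\ee^{-cp}$ with at most $C\,\Php(p)$ rectangular cells. One cell suffices if $p\ge C\omega_1$.
\item[(ii)] Every $hp$ model of order $p$ and accuracy $1/2$ has $K\ge c\,\Php(p)$. If $p\le\omega_1$, its storage is at least $c\,p\,\Php(p)$.
\end{enumerate}
\end{theorem}

In particular, the size of a global basis is of order $\omega_1$ at fixed accuracy, whatever the value of $d$. This agrees with the weak dependence on dimension observed in \cite{Field2012}. Partitioning the parameter space gives up that property, and the next result recovers it.

\begin{theorem}[Banded interpolation]\label{thm:banded}
Assume {\rm(H1)}. There are constants $J_0$ and $A_*$ such that, for all integers $J\ge J_0$ and $m\ge2$, there is an interpolant $\mathcal I h_\lambda$ with the following properties. It uses $p=Jm$ values of $h_\lambda$ at fixed nodes, together with $p$ basis functions taken from a list of at most $C\bar N$, where
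\begin{equation}
\bar N=Jm\prod_{k=1}^d\Bigl(1+\frac{\omega_k}{mJ^k}\Bigr).
\label{eq:Nbar}
\end{equation}
Its error and Lebesgue constant satisfy
\begin{equation}
\sup_{\lambda\in\cP}\|h_\lambda-\mathcal Ih_\lambda\|_{L^\infty}\le6A_*2^{-m},\qquad
\Lambda\le1+\frac2\pi\ln m .
\label{eq:banded_error}
\end{equation}
Moreover, $N_1\bigl(Jm,\,6A_*\sqrt{w_*}\,2^{-m}\bigr)\le C\bar N$.
\end{theorem}

\begin{theorem}[Barrier for all stable dictionaries]\label{thm:lower}
Assume {\rm(H1)} and {\rm(H2)}. For $\epsilon\le1/2$, $B\ge1$ and $1\le p\le\omega_1$,
\begin{equation}
N_B(p,\epsilon)\ge c\,B^{-d(d+1)}\,p\,\Pst(p).
\end{equation}
\end{theorem}

\begin{corollary}[Sharp trade-off]\label{cor:sharp}
For $0<\epsilon\le1/2$, $B\ge1$ and $C\ln(1/\epsilon)\le p\le\omega_1$,
\begin{equation}
c\,B^{-d(d+1)}\;\le\;\frac{N_B(p,\epsilon)}{p\,\Pst(p)}\;\le\;C\,\bigl[\ln(1/\epsilon)\bigr]^{d(d-1)/2}.
\label{eq:sharp}
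\end{equation}
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. For the upper bound, take the least $m\ge2$ with $6A_*\sqrt{w_*}\,2^{-m}\le\epsilon$, so that $m\le C\ln(1/\epsilon)$, and put $J=\lfloor p/m\rfloor\ge J_0$. Then $\omega_k/(mJ^k)\le2^km^{k-1}\omega_k/p^k$, and Theorem~\ref{thm:banded} applies.
\end{proof}

Table~\ref{tab:rates} compares the two laws. For $d=1$ they coincide, so a one-parameter experiment such as that of \cite{Tiglio2026} cannot reveal the difference.

\begin{table}[htbp]
\centering
\caption{Least storage at fixed accuracy, for $\omega_1=\dots=\omega_d=\omega$ and $d\ge3$. Every entry is both an upper and a lower bound, up to constants. The last column is attained by banded interpolation.}
\label{tab:rates}
\vspace{4pt}
\begin{tabular}{lccc}
\toprule
\textbf{Terms per Evaluation} & \textbf{Best $hp$ Model} & \textbf{Best $hp$ Model, $d=4$} & \textbf{Best Stable Dictionary}\\
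\midrule
$p=\omega$ & $\omega$ & $\omega$ & $\omega$\\
$p=\omega^{1/2}$ & $\omega^{(d+1)/2}$ & $\omega^{5/2}$ & $\omega$\\
$p=\omega^{1/3}$ & $\omega^{(2d+1)/3}$ & $\omega^{3}$ & $\omega^{4/3}$\\
$p=\omega^{1/4}$ & $\omega^{(3d+1)/4}$ & $\omega^{13/4}$ & $\omega^{7/4}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Banded Interpolation: Partitioning Frequency and Parameters Together}
\label{sec:upper}

On a band of length $1/J$, the $k$th Taylor term of the phase is suppressed by $J^{-k}$. Waveforms that are far apart in $\cP$ can therefore share a reference chirp on that band. For polynomial phases this underlies the familiar template counts for short segments \cite{Brady2000,Kumar2026}. We prove the corresponding count for all analytic phases, including points where the Taylor coefficients depend degenerately on $\lambda$.

We use three classical facts.
\begin{enumerate}
\item[(F1)] \textbf{Uniform Finiteness} \cite{Gabrielov1968,Bierstone1988}\textbf{:} If $X$ is a compact semianalytic set and $G$ is a real-analytic map defined near $X$, the number of connected components of $X\cap G^{-1}(v)$ is bounded independently of $v$.
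\item[(F2)] \textbf{Cartwright's Theorem} \cite[Ch.~2]{Hayman1994}\textbf{:} If $g(\zeta)=\sum_{k\ge1}a_k\zeta^k$ takes no value more than $s$ times in the unit disk, then $|g(\zeta)|\le C_s(1-|\zeta|)^{-2s}\max_{k\le s}|a_k|$.
\item[(F3)] \textbf{Chebyshev Interpolation} \cite[Thms.~8.2, 15.2]{Trefethen2013}\textbf{:} If $g$ is holomorphic and bounded by $M$ in the Bernstein ellipse of parameter $3$ around an interval, its interpolant at $m\ge2$ Chebyshev points has error at most $6M3^{-m}$ on the interval. The Lebesgue constant is at most $1+\frac2\pi\ln m$.
\end{enumerate}

\subsection{Finitely Many Taylor Coefficients Control the Dephasing}

By (H1) there is $r\in(0,1]$ such that $A$ and $\Psi$ extend analytically to a neighborhood of the set of $(z;\lambda)$ with $z\in\mathbb C$, $\operatorname{dist}(z,[0,1])\le4r$ and $\lambda\in[-1,1]^d$. Let $A_*$ bound $|A|$ on this set, and put $J_0=\lceil1/r\rceil$ and $\psi_k=\partial_x^k\Psi/k!$. For $x_0\in[0,1]$ and $\lambda,\lambda'\in[-1,1]^d$, define the local dephasing
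\begin{equation}
\Delta(\zeta)=\Psi(x_0+\zeta;\lambda)-\Psi(x_0;\lambda)-\Psi(x_0+\zeta;\lambda')+\Psi(x_0;\lambda')=\sum_{k\ge1}\Delta_k\zeta^k ,
\end{equation}
so that $\Delta_k=\psi_k(x_0;\lambda)-\psi_k(x_0;\lambda')$. The mixed derivatives of $\Psi$ are bounded, and hence
\begin{equation}
|\Delta(\zeta)|\le C\,|\lambda-\lambda'|_\infty\,|\zeta|\qquad(|\zeta|\le r).
\label{eq:lipschitz}
\end{equation}
The following finer estimate is a Bernstein-type inequality of the kind studied in \cite{Francoise1997}.

\begin{lemma}\label{lem:taylor}
There are an integer $s\ge d$ and a constant $C_0$, depending only on $\Psi$, such that for all $x_0,\lambda,\lambda'$ and $0<t\le r$,
\[
\max_{|\zeta|\le t}|\Delta(\zeta)|\le C_0\max_{1\le k\le s}|\Delta_k|\,t^k .
\]
\end{lemma}

\begin{proof}
Apply (F1) to the map $(\zeta,x_0,\lambda,\lambda')\mapsto(\Delta(\zeta),x_0,\lambda,\lambda')$, with $|\zeta|\le4r$. We obtain $s\ge d$ such that each $\Delta$ either vanishes identically or takes every value at no more than $s$ points. In the open disk the same bound holds with multiplicity, since a multiple root splits into distinct roots when the value is perturbed. By (F2),
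\[
\max_{|\zeta|\le2r}|\Delta(\zeta)|\le C\max_{j\le s}|\Delta_j|(2r)^j .
\]
For $k>s$, Cauchy's estimate now gives
\[
|\Delta_k|t^k\le C\max_{j\le s}|\Delta_j|\,t^j\,(t/2r)^{k-j}\le C\,2^{s-k}\max_{j\le s}|\Delta_j|\,t^j .
\]
Summing the Taylor series proves the lemma.
\end{proof}

For post-Newtonian phases, (F1) and (F2) are not needed here. When $x$ is affine in $\ln f$, the derivative $\Delta'$ solves a fixed linear differential equation with constant coefficients. Its initial data then control $\Delta$, and any $s\ge d$ that is at least the order of that equation will do.

\subsection{Tiles and Their Number}

Divide $[0,1]$ into $J\ge J_0$ equal, disjoint bands with centers $x_b$. On band $b$, give each $\lambda\in\cP$ the label $\lfloor y(\lambda)\rfloor\in\mathbb Z^s$, where
\begin{equation}
y_k(\lambda)=\frac{3C_0\,\omega}{mJ^k}\,\psi_k(x_b;\lambda),\qquad k=1,\dots,s .
\label{eq:label}
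\end{equation}
A \emph{tile} $T$ is a band together with the nonempty set of parameters that carry a given label on it. Lemma~\ref{lem:taylor}, with $x_0=x_b$ and $t=1/J$, shows that any two parameters in a tile satisfy
\begin{equation}
\omega\,|\Delta(\zeta)|\le m/3\qquad(|\zeta|\le1/J).
\label{eq:admissible}
\end{equation}
We count the tiles by Vitushkin's method of grid sections \cite{Yomdin2004}.

\begin{lemma}\label{lem:count}
Each band carries at most $C\prod_{k=1}^d\bigl(1+\omega_k/(mJ^k)\bigr)$ tiles.
\end{lemma}

\begin{proof}
For $S\subset\{1,\dots,s\}$, let $y_S$ collect the coordinates of $y$ indexed by $S$, and let $\mu_S$ be the Lebesgue measure of $y_S(\cP)\subset\mathbb R^S$. Put $\mu_\emptyset=1$. If $|S|>d$ then $\mu_S=0$. If $1\le|S|=i\le d$, divide $\cP$ into at most $C\omega_1\cdots\omega_i/\omega_i^{\,i}$ boxes of diameter at most $C\omega_i/\omega$. The image of each box lies in a box with sides $C\omega_i/(mJ^k)$, $k\in S$. Therefore
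\[
\mu_S\le C\,\frac{\omega_1\cdots\omega_i}{m^i}\prod_{k\in S}J^{-k}\le C\prod_{k=1}^i\frac{\omega_k}{mJ^k}.
\]

For a shift $a\in[0,1)^s$, a \emph{grid plane} of type $S$ is an affine space $\{y: y_S=a_S+n\}$ with $n\in\mathbb Z^S$. The type $S=\emptyset$ gives the whole space. Averaged over $a$, the number of grid planes of type $S$ that meet $Y=y(\cP)$ equals $\mu_S$. We can thus fix $a$ so that at most $\sum_S\mu_S$ grid planes meet $Y$.

For each closed unit cube of the shifted grid that meets $Y$, select a face $\Phi$ of least dimension that meets $Y$, allowing the cube itself. Let $H$ be the grid plane spanned by $\Phi$. By minimality, $Y$ avoids the relative boundary of $\Phi$. The nonempty set $\cP\cap y^{-1}(\Phi)$ is therefore both open and closed in $\cP\cap y^{-1}(H)$, and different selected faces spanning $H$ give disjoint sets. So the number of selected faces spanning $H$ is at most the number of components of $\cP\cap y^{-1}(H)$.

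That number is at most $C$. To see this, apply (F1) to the map
\[
(x_0,\theta,\lambda)\mapsto\bigl(x_0,\theta,(\psi_k(x_0;\lambda))_{k\in S}\bigr)
\]
on the set where $x_0\in[0,1]$ and $|\lambda_j|\le\theta_j\le1$ for all $j$. Its fibers include all the sets $\cP\cap y^{-1}(H)$.

Finally, a face belongs to at most $2^s$ cubes, and a cube contains points with at most $2^s$ labels. The number of tiles is thus at most $C\sum_S\mu_S$.
\end{proof}

\subsection{The Interpolant and Its Lebesgue Constant}

\begin{proof}[Proof of Theorem~\ref{thm:banded}]
Choose any anchor $\lambda_T$ in each tile $T$. Let $x_{b,1},\dots,x_{b,m}$ be the Chebyshev points of its band $b$, and let $\ell_{b,\nu}$ be their Lagrange polynomials, extended by zero outside the band. Writing $T(b,\lambda)$ for the tile over band $b$ that contains $\lambda$, define
\begin{equation}
g_{T,\nu}(x)=\ell_{b,\nu}(x)\,\ee^{\ii\omega[\Psi(x;\lambda_T)-\Psi(x_{b,\nu};\lambda_T)]},\qquad
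\mathcal Ih_\lambda=\sum_{b=1}^J\sum_{\nu=1}^m h_\lambda(x_{b,\nu})\,g_{T(b,\lambda),\nu}.
\label{eq:interpolant}
\end{equation}
By Lemma~\ref{lem:count}, there are at most $C\bar N$ functions $g_{T,\nu}$. Since $|g_{T,\nu}|=|\ell_{b,\nu}|$ and the bands are disjoint, the bound on the Lebesgue constant follows from (F3).

On band $b$, the function $\mathcal Ih_\lambda$ equals $\ee^{\ii\omega\Psi(\cdot;\lambda_T)}$ times the Chebyshev interpolant of
\begin{equation}
R(z)=A(z;\lambda)\,\ee^{\ii\omega[\Psi(z;\lambda)-\Psi(z;\lambda_T)]} .
\label{eq:residual}
\end{equation}
The Bernstein ellipse of parameter $3$ has semi-major axis $5/(6J)$, so it lies in the disk $|z-x_b|\le1/J$. The number $\Psi(x_b;\lambda)-\Psi(x_b;\lambda_T)$ is real. Hence Equation~\eqref{eq:admissible} gives $|R|\le A_*\ee^{m/3}\le A_*(3/2)^m$ on this disk. By (F3), the error is at most $6A_*2^{-m}$.

For the last assertion, orthonormalize the $m$ functions of each tile in $\cH$. The $Jm$ functions selected by $\lambda$ are then orthonormal, because the bands are disjoint. The orthogonal projection of $h_\lambda$ onto their span has coefficient norm at most $1$, and is at least as accurate in $\cH$ as $\mathcal Ih_\lambda$.
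\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hp}(i)]
Take $J=J_0$ and $m=\lfloor p/J_0\rfloor$. By Equation~\eqref{eq:lipschitz}, any box in $\cP$ with sides at most $cm/\omega$ satisfies Equation~\eqref{eq:admissible} on all bands simultaneously. With one anchor per box, the preceding proof gives a space of dimension $J_0m\le p$ with error at most $C2^{-m}$. The number of boxes needed is $\prod_k\lceil2\omega_k/(cm)\rceil\le C\,\Php(p)$, and this number is $1$ when $p\ge C\omega_1$.
\end{proof}

\section{Approximation Barriers from Oscillatory Integrals}
\label{sec:lower}

\subsection{Two Estimates from Harmonic Analysis}

Let $\phi$ be smooth and real, and let $a$ be smooth and compactly supported. For $\omega\ge1$ and $\xi\in\mathbb R^k$, put
\[
\mathcal T_\omega F(\xi)=\int\ee^{\ii\omega\phi(u;\xi)}\,a(u;\xi)\,F(u)\,\dd u .
\]
The constants in the next two statements depend on $\phi$ and $a$.
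\begin{enumerate}
\item[(O1)] \textbf{Nondegenerate Phases} \cite[Thm.~1.1]{Hormander1973}\textbf{:} If $u\in\mathbb R^k$ and $\det(\partial_{u_i}\partial_{\xi_j}\phi)\ne0$ on the support of $a$, then $\int|\mathcal T_\omega F|^2\,\dd\xi\le C\omega^{-k}\|F\|_{L^2}^2$.
\item[(O2)] \textbf{Restriction to Curves:} If $u\in\mathbb R$ and $\det(\partial_u^{\,i}\partial_{\xi_j}\phi)_{i,j=1}^k\ne0$ on the support of $a$, then $\int|\mathcal T_\omega F|^q\,\dd\xi\le C\omega^{-k}\|F\|_{L^2}^q$ for $q=k(k+1)$.
\end{enumerate}
For $k=1$, (O2) is (O1). For $k=2$ it is the $L^2\to L^6$ case of \cite[Thm.~1.2]{Hormander1973}. For $k\ge3$, Bak, Oberlin and Seeger \cite[Thm.~1.2]{BOS2009} prove, under the same determinant condition, that
\[
\|\mathcal T_\omega\|_{L^{q_k}\to L^{q_k,\infty}}\le C\omega^{-k/q_k},\qquad q_k=(k^2+k+2)/2 .
\]
Apply Marcinkiewicz interpolation between this and the trivial $L^1\to L^\infty$ bound, with parameter $\vartheta=q_k/q$. Since $1-\vartheta+\vartheta/q_k=1/2$, the result is (O2).

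We apply both estimates on slices of the prior. Fix $1\le k\le d$ and write $h_\xi$ for the waveform at $\lambda=(\xi,0)$, with $\xi\in\mathbb R^k$. For a fixed small cube $U\subset\mathbb R^k$ centered at $0$, the set $U_k=\{\xi\in U:(\xi,0)\in\cP\}$ has measure
\begin{equation}
|U_k|\ge c\,\omega_1\cdots\omega_k\,\omega^{-k}.
\label{eq:slice}
\end{equation}
By (H2), the analytic functions $\gamma_j=\partial_x\partial_{\lambda_j}\Psi(\cdot\,;0)$, $j\le k$, are linearly independent.

\subsection{Every $hp$ Model Needs Many Cells}

The idea is that a subspace of dimension $p$ can serve only a set of parameters of measure $C(p/\omega)^k$. We prove this by passing to $k$-fold products of waveforms, a device familiar from restriction theory \cite{Christ1985}.

\begin{proof}[Proof of Theorem~\ref{thm:hp}(ii)]
By linear independence, the analytic function $D(x_1,\dots,x_k)=\det(\gamma_j(x_i))$ is not identically zero, so its zero set is closed and null. Put $\beta=(3/4)^{k/2}$ and $h_\xi^{\otimes k}=\prod_ih_\xi(x_i)\in\cH^{\otimes k}$. Since $A$ and $w$ are bounded, there is a smooth $\chi$ with $0\le\chi\le1$, compactly supported in $(0,1)^k\setminus\{D=0\}$, such that
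\[
\|(1-\chi)\,h_\xi^{\otimes k}\|\le\beta/2\qquad\text{for all }\xi\text{ and }\omega .
\]
Choose $U$ so small that the mixed Hessian of the phase $\sum_i\Psi(x_i;\xi,0)$ is nonsingular on $\operatorname{supp}\chi\times2U$. This is possible because its determinant equals $D$ at $\xi=0$. Apply (O1), with a cutoff in $\xi$ and with $F=\overline G\prod_iw(x_i)$. For every unit vector $G\in\cH^{\otimes k}$ we obtain
\begin{equation}
\int_U\bigl|\langle\chi h_\xi^{\otimes k},G\rangle\bigr|^2\,\dd\xi\le C\omega^{-k}.
\label{eq:tensor}
\end{equation}

Let $V\subset\cH$ be a finite-dimensional subspace, and let $P$ be the orthogonal projection onto $V^{\otimes k}$. If $\operatorname{dist}(h_\xi,V)\le1/2$, then $\|Ph_\xi^{\otimes k}\|=\|P_Vh_\xi\|^k\ge\beta$, and hence $\|P(\chi h_\xi^{\otimes k})\|\ge\beta/2$. Summing Equation~\eqref{eq:tensor} over an orthonormal basis of $V^{\otimes k}$ and using Chebyshev's inequality gives
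\[
\bigl|\{\xi\in U:\operatorname{dist}(h_\xi,V)\le1/2\}\bigr|\le C\,(\dim V)^k\,\omega^{-k}.
\]
The sets corresponding to $V_1,\dots,V_K$ cover $U_k$. By Equation~\eqref{eq:slice},
\begin{equation}
\sum_{\nu=1}^K(\dim V_\nu)^k\ge c\,\omega_1\cdots\omega_k\qquad(k=1,\dots,d).
\end{equation}
If $p\le\omega_1$, take the largest $k$ with $\omega_k\ge p$. The left side is at most $Kp^k$, and also at most $p^{k-1}\sum_\nu\dim V_\nu$. Both claims follow. If $p>\omega_1$, then $\Php(p)=1\le K$.
\end{proof}

\subsection{No Stable Dictionary Improves on Banded Interpolation}

A stable $p$-term expansion forces each waveform to correlate substantially with some dictionary elements. Estimate (O2) limits how many waveforms a single element can correlate with.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k$ be the largest index with $\omega_k\ge p^k$, and put $q=k(k+1)$. The ratios $\omega_j/p^j$ are nonincreasing in $j$, so
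\begin{equation}
p\,\Pst(p)=\omega_1\cdots\omega_k\;p^{1-q/2}.
\label{eq:exponent}
\end{equation}
The Wronskian of $\gamma_1,\dots,\gamma_k$ is analytic and not identically zero, so it has finitely many zeros in $[0,1]$. Choose a smooth $\chi$ with $0\le\chi\le1$, compactly supported in $(0,1)$ away from these zeros, such that $\|(1-\chi)h_\xi\|\le1/4$ for all $\xi$ and $\omega$. For $U$ small, the determinant condition of (O2) holds on $\operatorname{supp}\chi\times2U$. Taking $F=\overline g\,w$, we find that every unit vector $g\in\cH$ satisfies
\begin{equation}
\int_U|\langle\chi h_\xi,g\rangle|^q\,\dd\xi\le C\omega^{-k}.
\label{eq:restriction}
\end{equation}

Let $\xi\in U_k$, and let $\hat h=\sum_{j\in S}c_jg_j$ be its approximant from Equation~\eqref{eq:dictionary}. Then
\[
|\langle\chi h_\xi,\hat h\rangle|\ge\langle\chi h_\xi,h_\xi\rangle-\|h_\xi-\hat h\|\ge\tfrac34-\tfrac12=\tfrac14 .
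\]
The Cauchy--Schwarz and H\"older inequalities give
\[
\frac14\le B\Bigl(\sum_{j\in S}|\langle\chi h_\xi,g_j\rangle|^2\Bigr)^{1/2}
\le B\,p^{\frac12-\frac1q}\Bigl(\sum_{j=1}^N|\langle\chi h_\xi,g_j\rangle|^q\Bigr)^{1/q}.
\]
The last sum does not depend on the choice of $S$. Raise to the power $q$, integrate over $U_k$, and use Equations~\eqref{eq:slice} and~\eqref{eq:restriction}:
\[
c\,\omega_1\cdots\omega_k\,\omega^{-k}\,(4B)^{-q}\,p^{1-q/2}\le CN\omega^{-k}.
\]
Equation~\eqref{eq:exponent} and the bound $q\le d(d+1)$ complete the proof.
\end{proof}

Suppose that $d\ge2$ and $\omega_1=\omega_2=\omega$. At fixed $B$, the theorem gives $N\ge c\,\omega^2/p^2$. A stable dictionary of size $O(\omega)$ therefore needs $p\ge c\sqrt\omega$. When the number of samples is proportional to $\omega$, no other choice of orthonormal basis can improve the square-root scaling found in \cite{Cornish2020}.

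\section{Likelihood Acceleration and Localized Transients}
\label{sec:applications}

\subsection{Reduced-Order Quadratures with No Offline Stage}

For data in $L$ ordered frequency bins $x_l$, the oscillatory part of the log-likelihood is the real part of
\begin{equation}
Z(\lambda)=\sum_{l=1}^Lv_l\,h_\lambda(x_l),
\end{equation}
where $v_l$ is the conjugated, noise-weighted data. Inserting Equation~\eqref{eq:interpolant} gives a $p$-term quadrature. Computing each of its weights directly would be expensive, so we merge the weights of shorter bands, as in butterfly and fast folding algorithms \cite{Candes2009,Kumar2026}.

We assume exact arithmetic, and count an evaluation of $A$, of $\ee^{\ii\omega\Psi}$, or of a label as one operation. The notation $\widetilde O$ suppresses a fixed power of $\ln(\omega_1/\epsilon)$.

\begin{theorem}[Total cost of inference]\label{thm:cost}
Assume {\rm(H1)}, and let $J_0\le J\le\omega_1$ and $0<\epsilon\le1/2$. Any $Q$ values $Z(\lambda)$, at points of $\cP$ that may be chosen adaptively, can be computed with error at most $\epsilon\|v\|_1$ each in a total of
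\[
\widetilde O\bigl(L+J\,\Pst(J)+QJ\bigr)
\]
operations. This count includes the construction of all tiles and weights.
\end{theorem}

\begin{proof}
Take $m=\lceil C\ln(\omega_1/\epsilon)\rceil$ and put $\eta=6\cdot2^{-m}$. Level $j$ of the hierarchy has $J_j=2^jJ$ bands. By Equation~\eqref{eq:lipschitz}, once $J_j\ge C_1\omega_1/m$ for a suitable constant $C_1$, all of $\cP$ satisfies Equation~\eqref{eq:admissible} on every band of level $j$. Let $n$ be the first such level. Then $n\le C\ln(2\omega_1)$ and $J_n\le C\omega_1$. At level $n$ use one tile per band, and at levels $j<n$ use the labels of Equation~\eqref{eq:label} with $J_j$ in place of $J$. By Lemma~\ref{lem:count}, each level has at most
\[
C\,(J_j+\omega_1)\prod_{k=2}^d\bigl(1+\omega_k/J^k\bigr)\le CJ\,\Pst(J)
\]
tiles.

To a tile $T$ of level $j$, associate the linear functional
\[
M_T(u)=\sum_{x_l\text{ in the band of }T}v_l\,\ee^{\ii\omega\Psi(x_l;\lambda_T)}\,u(x_l)
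\]
on polynomials $u$ of degree less than $(j+1)m$. We store an approximation $\widetilde M_T$ through its values on the Lagrange basis at $(j+1)m$ Chebyshev points.

At level $n$, set $\widetilde M_T=M_T$. At level $j<n$, consider the two tiles $T'$ of level $j+1$ that contain $\lambda_T$ and lie over the two halves of the band of $T$. Let $\rho_{T'}$ be the $m$-point Chebyshev interpolant of $\ee^{\ii\omega[\Psi(\cdot;\lambda_T)-\Psi(\cdot;\lambda_{T'})]}$ on the band of $T'$. As in the proof of Theorem~\ref{thm:banded}, its error is at most $\eta$, so $|\rho_{T'}|\le1+\eta$ there. Define
\[
\widetilde M_T(u)=\sum_{T'}\widetilde M_{T'}(\rho_{T'}u).
\]
This is well defined because $\rho_{T'}u$ has degree less than $(j+2)m$.

We claim that $|M_T(u)-\widetilde M_T(u)|\le e_j\,\|u\|_\infty\|v\|_1$, with both norms restricted to the band of $T$. This holds with $e_n=0$, and the definition propagates it with $e_j=\eta+(1+\eta)e_{j+1}$. Hence $e_0=(1+\eta)^n-1$.

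To answer a query, return $\sum_b\widetilde M_{T(b,\lambda)}(R_b)$, where $b$ runs over the bands of level $0$ and $R_b$ is the interpolant of the function $R$ in Equation~\eqref{eq:residual}. The error is at most
\[
A_*\bigl[\eta+(1+\eta)e_0\bigr]\|v\|_1=A_*\bigl[(1+\eta)^{n+1}-1\bigr]\|v\|_1 .
\]
This is at most $\epsilon\|v\|_1$ when the constant in $m$ is large enough.

Create each tile when it is first needed, using the parameter that requested it as its anchor, and keep the tiles in a balanced search tree indexed by level, band and label. Each tile is created at most once. Below level $n$, creating a tile takes two lookups and a number of operations polynomial in $(n+1)m$. The tiles of level $n$ read each bin once, at total cost $\widetilde O(L)$. Apart from tile creation, a query costs $\widetilde O(J)$.
\end{proof}

Fix an integer $k\ge2$ and take $J=\lceil\omega_1^{1/k}\rceil$, with $\omega_1$ large. Then $\Pst(J)\le\omega_1^{(k-1)/2}$ for every $d$. Consequently,
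\begin{equation}
Q\ge\omega_1^{(k-1)/2}\quad\Longrightarrow\quad\text{total cost}=\widetilde O\bigl(L+Q\,\omega_1^{1/k}\bigr).
\end{equation}
For example, a run of at least $\omega_1$ evaluations costs $\widetilde O(\omega_1^{1/3})$ per evaluation, after one pass through the data. The evaluations may lie anywhere in the prior, and no training set or prior estimate of the best fit is required.

\subsection{Narrow Features that Sweep Across the Band}

The benchmark in \cite{Tiglio2026} multiplies a chirp by a factor containing a Gaussian feature with a moving center. Theorem~\ref{thm:banded} covers this family, but its constants deteriorate as the feature narrows. Refining the bands locally removes this dependence.

\begin{proposition}\label{prop:transient}
Let $\Psi$ satisfy {\rm(H1)} and let $0<\sigma\le1$. Of the amplitude, assume only the following. For each $\lambda$ there is $x_*(\lambda)\in\mathbb R$ such that $A(\cdot\,;\lambda)$ is holomorphic and bounded by $A_*$ on every disk with center $x\in[0,1]$ and radius $\min\{r,\frac12\max(\sigma,|x-x_*|)\}$. Then, for $J\ge J_0$ and $m\ge2$, the bounds~\eqref{eq:banded_error} are achieved with
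\[
p\le m\bigl(J+4\lceil\log_2(2/\sigma)\rceil\bigr),\qquad N\le C\bigl(\bar N\ln(2/\sigma)+m/\sigma\bigr),
\]
where $C$ depends only on $\Psi$.
\end{proposition}

\begin{proof}
Given $\lambda$, start from the $J$ bands and repeatedly bisect any band whose length $t$ and center $x_b$ satisfy $t>\frac12\max(\sigma,|x_b-x_*|)$. Bisections occur on at most $\lceil\log_2(2/\sigma)\rceil$ levels. On each level at most four centers satisfy $|x_b-x_*|<2t$. This gives the bound on $p$.

On every final band, $A$ is holomorphic and bounded by $A_*$ in the disk $|z-x_b|<t$. The proof of Theorem~\ref{thm:banded} therefore applies, with the tiles of that level.

It suffices to store the levels with $J'=2^jJ\le\max(J,4/\sigma)$ bands. By Lemma~\ref{lem:count}, a level contributes at most $C\bar N$ functions if $J'=J$ or $J'\le\omega_1/m$, and at most $CmJ'$ otherwise. Summing over the levels gives the bound on $N$.
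\end{proof}

The Gaussian $\exp[-(z-x_*)^2/(2\sigma^2)]$ is bounded by $\ee^{1/8}$ on all of these disks. A moving feature of this kind thus adds only $O(m\ln(2/\sigma))$ nodes to each evaluation.

\section{Outlook: What Is Settled and What Remains Open}

At fixed accuracy and stability, Theorem~\ref{thm:hp} and Corollary~\ref{cor:sharp} determine, up to constants, the least storage for $hp$ models and for general dictionaries. Parameter partitioning is optimal in one dimension. In higher dimensions it loses the factor $\Php(p)/\Pst(p)$, which banded interpolation recovers. The results have four limitations.
\begin{enumerate}
\item \textbf{Dependence on the Tolerance:} The two sides of Equation~\eqref{eq:sharp} differ by a power of $\ln(1/\epsilon)$, which we have not determined. Theorem~\ref{thm:hp} has no such gap once $p\ge C\ln(1/\epsilon)$.
\item \textbf{Stability:} Theorem~\ref{thm:lower} requires control of the coefficients, although $B=\omega_1^{o(1)}$ leaves all exponents unchanged. It does not exclude schemes that rely on large cancellations, or algorithms that are not sparse linear expansions. The $hp$ lower bound needs no stability assumption.
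\item \textbf{Waveform Class:} We treat one analytic harmonic whose values at the nodes are available, as is usual for ROQ. The upper bounds extend to finite sums of harmonics by linearity. Cutoffs that move discontinuously through the band are not covered, and neither is the regression error of surrogates fitted to numerical relativity data.
\item \textbf{Constants:} The bounds describe the scaling with dephasing for fixed $A$ and $\Psi$. The constants depend on $d$, have not been optimized, and are not explicit where they come from (F1). We report no numerical experiments, so the signal length at which the gain becomes practical remains to be measured.
\end{enumerate}

\end{document}
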